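\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}
\title{Morphing Convex Polyhedra Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A convex morph deforms one convex polyhedron into another through convex
polyhedra with the same graph. It is made of linear steps, during which all
vertices travel with constant velocities. Steinitz's isotopy theorem, published
in 1934, provides a continuous deformation between any two equally oriented
convex polyhedra with the same graph, but says nothing about linear steps. As far
as we know, no bound on their number has been proved. Since faces must stay
planar, it is not even evident that finitely many steps suffice.

We prove that fewer than $13n$ linear steps suffice for polyhedra with $n$
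vertices, whatever their faces and their coordinates are. We also prove that
$\Omega(n)$ steps may be necessary.
\end{abstract}

\section{Introduction}

Steinitz~\cite{sr} proved that any two convex polyhedra with the same graph and
the same orientation can be continuously deformed into each other without losing
convexity or changing the graph. This \emph{isotopy theorem} is perhaps the first
result on morphing (see~\cite{el}). It fails for polytopes of dimension
four~\cite{rg}. Its counterpart for planar straight-line drawings is due to
Cairns~\cite{cairns} and Thomassen~\cite{thomassen}, whose proofs use
exponentially many \emph{linear steps}, that is, motions in which every vertex
has constant velocity.

The planar theorem has since been made efficient. Alamdari \emph{et
al.}~\cite{soda} obtained $O(n^4)$ steps for graphs with $n$ vertices, and
Angelini, Frati, Patrignani, and Roselli~\cite{afpr} obtained $O(n^2)$. The tight
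bound is $\Theta(n)$~\cite{icalp,sicomp}, also when the faces have to remain
convex~\cite{convex}. Later work deals with drawings on the
torus~\cite{celp,el}, on the sphere~\cite{eh}, and on hyperbolic
surfaces~\cite{ll}.

We know of no such bound for Steinitz's theorem itself. Polyhedra present a
difficulty that drawings do not have. The planarity of a non-triangular face is a
system of cubic equations in the coordinates, so a continuous deformation cannot
simply be approximated by linear steps: every step has to be a segment contained
in an algebraic variety. (Linear subspaces of such varieties are studied
in~\cite{pcg}.) The proof of the isotopy theorem by Tutte drawings and
Maxwell--Cremona liftings~\cite{rg} does not remove the difficulty, because it
relies on projective transformations and polarity, which do not preserve linear
steps. Minkowski interpolation preserves convexity, but in general changes the
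graph.

Here we determine the worst-case number of steps up to a constant factor.

\begin{theorem}\label{th:upper}
Let $P_s$ and $P_t$ be convex polyhedra with the same $n$-vertex graph and the
same orientation. Then $P_s$ can be transformed into $P_t$ by a convex morph with
fewer than $13n$ linear steps.
\end{theorem}

\begin{theorem}\label{th:lower}
For every $n\ge 6$ divisible by $3$, there are two simplicial convex polyhedra
with the same $n$-vertex graph and the same orientation such that every convex
morph between them has more than $(n-3)/36$ linear steps.
\end{theorem}

Our plan comes from~\cite{afpr}, which in turn builds on~\cite{cairns,soda}. We
augment both inputs by a constant number of vertices (here, at most one). We
drive each of them to a canonical form by a \emph{pseudo-morph}, in which edges
may be contracted, at a constant cost per contraction. We then obtain a true
morph by stopping every contraction just before it is complete.

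In the plane, a contracted vertex can be put back anywhere in a small sector near
its neighbor. For a polyhedron this would bend the faces. We therefore perform the
contractions on a matrix that encodes the polyhedron, by a correspondence of
Lov\'asz~\cite{lovasz}. Sending an entry to zero contracts an edge, and sending
it to infinity contracts the dual edge. We show that a local rank-one change of
this matrix is a linear step. This is a spatial analogue of an observation of
Chambers \emph{et al.}~\cite{celp} and of Erickson and Lin~\cite{el} on changing
the weight of one edge in a Tutte drawing. Theorem~\ref{th:lower} adapts the
winding argument of~\cite{icalp}.

Section~\ref{se:pre} fixes the terminology and the encoding.
Section~\ref{se:can} identifies the linear steps and morphs between canonical
polyhedra. Section~\ref{se:pseudo} constructs the pseudo-morph, and
Section~\ref{se:morph} derives Theorem~\ref{th:upper} from it.
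Section~\ref{se:lower} proves Theorem~\ref{th:lower}, and Section~\ref{se:con}
lists some remaining questions.

\section{Preliminaries}\label{se:pre}

\textbf{Polyhedra and morphs.} Throughout, $G$ is a $3$-connected planar graph
embedded in the oriented sphere, with $n$ vertices, $m\le 3n-6$ edges, and
$r\le 2n-4$ faces. Its dual $G^*$ is simple and $3$-connected. Two faces are
\emph{adjacent} if they share an edge. A \emph{realization} $P$ of $G$ assigns a
point $p_v\in\R^3$ to each vertex $v$, so that $v\mapsto p_v$ is an isomorphism
from $G$ to the graph of a $3$-dimensional convex polytope whose boundary, seen
from outside, has the given orientation. In particular, faces are planar and
strictly convex, and no dihedral angle is flat.

A pair $\langle P,P'\rangle$ of realizations is a \emph{(linear) step} if
$v\mapsto(1-s)p_v+sp'_v$ is a realization for every $s\in[0,1]$. A \emph{convex
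morph} is a sequence of steps, each starting where the previous one ends. Steps
can be reversed, and orientation-preserving affine maps send steps to steps.

\smallskip\noindent
\textbf{The matrix of a polyhedron.} A symmetric matrix $N$ indexed by the faces
of $G$ is \emph{admissible} if $N_{fg}>0$ for adjacent faces $f,g$, if $N_{fg}=0$
for distinct non-adjacent faces, and if $N$ has a $3$-dimensional kernel and
exactly one positive eigenvalue, counted with multiplicity. The diagonal entries
may have any sign. We call $N_{fg}$ the \emph{weight} of the edge between $f$ and
$g$. Given vectors $u_f\in\R^3$, consider the equations
\begin{equation}\label{eq:edge}
p_{v'}-p_v=N_{fg}\,u_f\times u_g
\end{equation}
for all directed edges $(v,v')$, where $f$ is the face on the left and $g$ the
face on the right. We use the following known result.

\begin{lemma}[Lov\'asz~\cite{lovasz}, Lov\'asz and Schrijver~\cite{ls}]
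\label{le:lovasz}
\begin{enumerate}
\item[(a)] Let $P$ be a realization with outer face normals $u_f$ of arbitrary
positive lengths. There is an admissible matrix $N$ that
satisfies~\eqref{eq:edge} and $\sum_gN_{fg}u_g=0$ for every face $f$.
\item[(b)] Let $N$ be admissible, and let the $u_f$ be the rows of a matrix whose
columns form a basis of $\ker N$. Then~\eqref{eq:edge} has a solution, unique up
to translation, and $v\mapsto p_v$ is an isomorphism from $G$ to the graph of a
$3$-dimensional convex polytope.
\end{enumerate}
\end{lemma}

In the language of those papers, $-N$ is a Colin de Verdi\`ere matrix of $G^*$;
the Strong Arnold Property need not be assumed for $3$-connected planar graphs.
See also~\cite{izm} for (a) and~\cite[Sect.~2]{is} for (b).

\smallskip\noindent
\textbf{Standard position.} Until the proof of Theorem~\ref{th:upper} in
Section~\ref{se:morph}, we assume that $G$ has a vertex $o$ of degree $3$. The
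faces at $o$ are the \emph{base faces}, and the edges at $o$ are the \emph{axis
edges}. We name the base faces $1,2,3$ so that, for each cyclic shift $(i,j,k)$
of $(1,2,3)$, the edge leaving $o$ between $j$ and $k$ has $j$ on its left. From
now on, $i,j,k$ denote the three indices in any order. Let $I$ be the set of the
other faces. It induces a connected subgraph of $G^*$, because facial cycles of
$3$-connected planar graphs are non-separating.

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. A realization is in
\emph{standard position} if $p_o=0$ and the edge between $j$ and $k$ leaves $o$
in direction $e_i$. Our naming makes this consistent with the orientation of $G$,
so an orientation-preserving affine map brings any realization into standard
position. The polyhedron then lies in the non-negative octant, and $-e_i$ is an
outer normal of face $i$.

\smallskip\noindent
\textbf{States.} A \emph{state} is a pair $X=(A,C)$, where $A$ is a symmetric
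$I\times I$ matrix and $C$ is an $I\times\{1,2,3\}$ matrix, such that an entry
indexed by two distinct faces is positive if they are adjacent and zero
otherwise. It is \emph{valid} if
\begin{enumerate}
\item[(V1)] $A$ is non-singular and has exactly one positive eigenvalue, and
\item[(V2)] the off-diagonal entries of $Q=C\tr A^{-1}C$ are positive.
\end{enumerate}
For a valid state we put
\[
N=\begin{pmatrix}A&C\\ C\tr&Q\end{pmatrix},\qquad
B=\begin{pmatrix}A^{-1}&0\\0&0\end{pmatrix},\qquad U=A^{-1}C .
\]
For $f\in I$, let $u_f$ be row $f$ of $U$, regarded as a vector of $\R^3$. For
the base faces, let $u_i=-e_i$. The \emph{axis weights} $N_{ij}=Q_{ij}$ are the
only weights that are not entries of the state. We write $\delta_f$ for the unit
vector indexed by a face $f$.

\begin{lemma}\label{le:state}
For a valid state $X$, equations~\eqref{eq:edge} and $p_o=0$ define a realization
$P(X)$ in standard position, with outer normals $u_f$. Every realization in
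standard position arises in this way. If $D$ is a positive diagonal matrix, then
$(DAD,DC)$ is valid and defines the same realization as $(A,C)$.
\end{lemma}

\begin{proof}
The Schur complement of $A$ in $N$ is zero, so $N$ is admissible. The three
coordinates of the vectors $u_f$ give a basis of its kernel. Thus
Lemma~\ref{le:lovasz}(b) yields a convex polyhedron with graph $G$. The neighbors
of $o$ lie at the points $N_{jk}e_i$, so it has the correct orientation and is in
standard position. By~\eqref{eq:edge}, $u_f$ is a non-zero vector orthogonal to
face $f$. Since the weights are positive, \eqref{eq:edge} also shows that the
vectors of two adjacent faces point both outwards or both inwards. Those of the
base faces point outwards, hence all do.

Conversely, apply Lemma~\ref{le:lovasz}(a) to a realization in standard position,
with $u_i=-e_i$. Then $\ker N$ projects bijectively onto the three base
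coordinates. So $\R^I$ is a complement of $\ker N$, and the block $A$ satisfies
(V1). The equations $\sum_gN_{fg}u_g=0$ say that $AU=C$ and that the base block
of $N$ is $C\tr U$. This gives (V2).

Finally, the rescaling leaves $Q$ unchanged and divides $u_f$ by $D_{ff}$. The
right-hand sides of~\eqref{eq:edge} stay the same. \qed
\end{proof}

\section{Morphing Canonical Polyhedra in $O(n)$ Steps}\label{se:can}

Consider a state of the form
$(-L+\varepsilon\delta_f\delta_f\tr,\,C)$, where $f\in I$, $\varepsilon>0$, and
$L$ is the Laplacian matrix of $G^*[I]$ for some positive edge weights. We call
it \emph{canonical}. Intuitively, for small $\varepsilon$ it describes a
tetrahedron in which one face is replaced by a nearly flat cap. This section
establishes the following.

\begin{theorem}\label{th:canonical}
Fix $L,C,f$ and $L',C',f'$ as above. For every sufficiently small
$\varepsilon>0$, the states $(-L+\varepsilon\delta_f\delta_f\tr,C)$ and
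$(-L'+\varepsilon\delta_{f'}\delta_{f'}\tr,C')$ are valid, and their
realizations are joined by a convex morph with at most $m-1$ steps.
\end{theorem}

\subsection{Two Kinds of Linear Steps}

Let $w$ be a vector indexed by the faces, whose support is either a single face
of $I$ or two adjacent faces that are not both base faces. Split it into its part
$w_I$ on $I$ and its part $w_0$ on the base faces. The \emph{edge move} with
vector $w$ and parameter $t\in\R$ replaces $(A,C)$ by
\[
(A',C')=(A+t\,w_Iw_I\tr,\; C+t\,w_Iw_0\tr).
\]
Suppose that $(A,C)$ is valid, and set
\[
\psi=Bw,\qquad \gamma=w\tr Bw,\qquad \nu=\sum_fw_fu_f=U\tr w_I-w_0,\qquad
\tau=\frac{t}{1+t\gamma}.
\]
Then $\det A'=(1+t\gamma)\det A$. If $1+t\gamma\ne0$, we have
\begin{equation}\label{eq:update}
B'=B-\tau\,\psi\psi\tr,\qquad u'_f=u_f-\tau\,\psi_f\,\nu,\qquad
N'_{ij}=N_{ij}-\tau\,\nu_i\nu_j .
\end{equation}
The first identity is the Sherman--Morrison formula. The second holds because
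$\tau(1+t\gamma)=t$ gives
\[
A'(U-\tau\psi_I\nu\tr)=C+t\,w_I(\nu+w_0)\tr-t\,w_I\nu\tr=C' .
\]
Multiplying $U-\tau\psi_I\nu\tr$ on the left by $(C')\tr$ gives
$Q'=Q-\tau\nu\nu\tr+t\,w_0w_0\tr$. The third identity follows, since $w_0$ has at
most one non-zero entry.

If $1+t\gamma>0$, the matrix stays non-singular while the parameter runs from $0$
to $t$. Hence \emph{an edge move with $1+t\gamma>0$ preserves} (V1).

\begin{lemma}\label{le:edgemove}
If two valid states $X$ and $X'$ differ by an edge move, then
$\langle P(X),P(X')\rangle$ is a linear step.
\end{lemma}

\begin{proof}
Let $t_0$ be the parameter of the move, and let $t$ run from $0$ to $t_0$. By
(V1), $\det A$ and $\det A'$ have the same sign. So $1+t\gamma>0$ throughout,
(V1) holds throughout, and $\tau$ is a continuous, strictly monotone function of
$t$. The axis weights are affine in $\tau$, and the other weights are affine in
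$t$. All are positive at both ends. Thus every intermediate state is valid and
defines a realization.

It remains to show that the vertex positions are affine in $\tau$.
By~\eqref{eq:update}, all normals move parallel to $\nu$. As $\nu\times\nu=0$,
every product $u_f\times u_g$ is affine in $\tau$. So the vector~\eqref{eq:edge}
of any edge of constant weight is affine in $\tau$. The same is true of the
vectors $N_{jk}e_i$ of the axis edges. This covers all edges except at most one,
the edge between the two faces in the support of $w$. The graph $G$ remains
connected without that edge, and $p_o=0$. \qed
\end{proof}

\begin{lemma}\label{le:column}
If two valid states $X$ and $X'$ differ only in one column of $C$, then
$\langle P(X),P(X')\rangle$ is a linear step.
\end{lemma}

\begin{proof}
Let $i$ be the column, and interpolate it linearly with parameter $s$. The
weights of the edges of face $i$, including $N_{ij}$ and $N_{ik}$, are affine in
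$s$. All other weights are constant. Hence the intermediate states are valid.
Each $u_f$ is affine in $s$ and moves parallel to $e_i$. Thus $u_f\times u_g$ is
affine in $s$ for all $f,g$, and it is constant if $g=i$. So all the
vectors~\eqref{eq:edge} are affine in $s$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:canonical}}

We first claim that $(-L+\varepsilon S,C)$ is valid for all small
$\varepsilon>0$, whenever $S$ is a non-zero, non-negative diagonal matrix. Since
$G^*[I]$ is connected, $-L$ is negative semidefinite and its kernel is spanned by
the all-ones vector $\mathbf1$. The largest eigenvalue $\mu$ of
$A=-L+\varepsilon S$ is positive, because $\mathbf1\tr A\mathbf1>0$. As
$\varepsilon\to0$, it tends to $0$, while the other eigenvalues have negative
limits. This gives (V1), and also $\mu A^{-1}\to\mathbf1\mathbf1\tr/|I|$.
Therefore $\mu Q_{ij}$ tends to the product of the sums of columns $i$ and $j$ of
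$C$, divided by $|I|$. This is positive, because every base face is adjacent to a
face of $I$. So (V2) holds.

Now turn $L$ into $L'$ by changing one edge weight at a time. Each change is an
edge move with a vector $\delta_g-\delta_h$. There are at most $m-6$ of them,
since at least six edges lie on base faces. Next, use two edge moves to add
$\varepsilon\delta_{f'}\delta_{f'}\tr$ and then subtract
$\varepsilon\delta_f\delta_f\tr$. Last, replace the three columns of $C$ by those
of $C'$, one at a time. By the claim, these finitely many states are all valid
when $\varepsilon$ is small. Lemmata~\ref{le:edgemove} and~\ref{le:column} give a
morph with at most $m-1$ steps. \qed

\section{Pseudo-Morphing Convex Polyhedra in $O(n)$ Steps}\label{se:pseudo}

We shall see in Section~\ref{se:morph} that a valid state with a positive
diagonal entry in $B$ is one step away from a canonical state. Here we reach such
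an entry, allowing the polyhedron to degenerate on the way. The main concern is
to keep the three axis weights positive, as we control them only indirectly.

A \emph{pseudo-state} consists of a family of valid states $X(T)$, defined for
all sufficiently large real $T$, and of three vertex-disjoint trees in $G^*$. The
vertex sets $F_1,F_2,F_3$ of the trees are the \emph{classes}, and we require
$i\in F_i$. The edges of $G$ dual to tree edges are \emph{flat}. The faces in no
class are \emph{free}, and $J$ denotes their set. Writing a bar for a limit as
$T\to\infty$, we further require:
\begin{enumerate}
\item[(P1)] The matrix $B$, the normals $u_f$, the weights of the non-flat edges,
and the entries $N_{ff}$ with $f\in J$ have finite limits. The limits of the axis
weights are positive.
\item[(P2)] For each $h\in F_i$, row $h$ of $\bar B$ is zero, and
$\bar u_h=-\lambda_he_i$ for some $\lambda_h>0$.
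\item[(P3)] The matrix $\bar B$ has a positive eigenvalue.
\end{enumerate}
By (P2) and (P3), $J$ is non-empty. A valid state is a pseudo-state, with a
constant family and $F_i=\{i\}$. A \emph{pseudo-morph} is a sequence of
pseudo-states in which, for every large $T$, consecutive states differ by an edge
move.

\begin{theorem}\label{th:pseudo}
From any valid state, a pseudo-morph with at most $m+r-6$ moves leads to a
pseudo-state in which $\bar B_{ff}>0$ for some free face $f$.
\end{theorem}

\subsection{The Geometry of a Pseudo-State}

For $f\in J$, let $c_i(f)=\sum_{h\in F_i}\lambda_h\bar N_{fh}\ge0$. We say that
$f$ \emph{touches} $F_i$ if $c_i(f)>0$, that is, if $f$ shares an edge of
positive limit weight with a face of $F_i$.

\begin{lemma}\label{le:geometry}
Every pseudo-state has the following properties.
\begin{enumerate}
\item[(a)] The $J\times J$ block $\bar B_J$ of $\bar B$ is non-singular, and
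$(\bar u_g)_i=\sum_{f\in J}\bar B_{gf}\,c_i(f)$ for all $g\in J$.
\item[(b)] For $i\ne j$, some free face $f$ touching $F_i$ has $(\bar u_f)_j>0$.
\item[(c)] If $f$ touches $F_i$ and $(\bar u_f)_j,(\bar u_f)_k\le0$, then
$(\bar u_f)_i\le0$.
\item[(d)] Let $g$ touch $F_1$ and let $g'$ touch $F_2$. If $\bar u_g$ and
$\bar u_{g'}$ are positive multiples of $(x,y,1)$ and $(x',y',1)$, respectively,
then $x'\ge x$ or $y\ge y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The rows of $N$ indexed by free faces converge. Take limits in those rows of
the identities $AA^{-1}=\mathrm{Id}$ and $\sum_gN_{fg}u_g=0$. By (P2), we get
$\bar N_J\bar B_J=\mathrm{Id}$ and
$\sum_{g\in J}\bar N_{fg}(\bar u_g)_i=c_i(f)$. Both claims follow.

(b) We have $\sum_{h\in F_i}\sum_gN_{hg}\,u_h\times u_g=0$, and the terms with
$g\in F_i$ cancel by antisymmetry. In the limit, this says that the vector
\[
\sum_{h\in F_i}\ \sum_{g\notin F_i}\lambda_h\bar N_{hg}\,\bar u_g
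\]
is a multiple of $e_i$. So its $j$-th coordinate is zero. The faces $g\in F_k$
contribute nothing to this coordinate. The faces $g\in F_j$ contribute at most
$-\bar N_{ij}<0$ in total. Hence $\sum_{f\in J}c_i(f)(\bar u_f)_j>0$.

For (c) and (d) we pass to the limit of the polyhedra $P(X(T))$. The flat edges
are dual to a forest, so the other edges form a connected spanning subgraph of
$G$. Their vectors~\eqref{eq:edge} converge. Thus every $p_v$ has a limit
$\bar p_v$, which lies in the non-negative octant. By convexity,
\begin{equation}\label{eq:support}
\bar u_f\cdot\bar p_v\ \ge\ \bar u_f\cdot\bar p_{v'}
\qquad\text{for every vertex $v$ of a face $f$ and every vertex $v'$ of $G$.}
\end{equation}
Taking $v'=o$, we see that $(\bar p_v)_i=0$ whenever $v$ lies on a face of $F_i$.

(c) Let $v$ be a vertex common to $f$ and a face of $F_i$. Then
$\bar u_f\cdot\bar p_v\le0$. Apply~\eqref{eq:support} to the neighbor $v'$ of $o$
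with $\bar p_{v'}=\bar N_{jk}e_i$. As $\bar N_{jk}>0$, we get
$(\bar u_f)_i\le0$.

(d) Take an edge of positive limit weight between $g$ and a face of $F_1$. Its
limit vector is a non-zero multiple of $e_1\times(x,y,1)=(0,-1,y)$. So one of its
ends tends to a point $q=(0,q_2,q_3)$ with $q_2>0$. A vertex common to $g'$ and a
face of $F_2$ tends to a point $q'=(q'_1,0,q'_3)$ with $q'_1\ge0$.
By~\eqref{eq:support},
\[
(x,y,1)\cdot(q-q')\ \ge\ 0\ \ge\ (x',y',1)\cdot(q-q').
\]
Subtracting gives $(x'-x)q'_1+(y-y')q_2\ge0$, which is impossible if $x'<x$ and
$y<y'$. \qed
\end{proof}

Each move below has a vector $w=\delta_f$ or $w=\delta_f+\alpha\delta_h$, where
$f$ is free, $h$ is an adjacent face in a class, and $\alpha$ does not depend on
$T$. By (P2),
\[
\bar\psi=\bar B\delta_f,\qquad \bar\gamma=\bar B_{ff},\qquad
\text{and $\bar\psi$ vanishes outside $J$.}
\]

\begin{lemma}\label{le:bounded}
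Apply such a move to a pseudo-state, with a parameter $t(T)$ that has a finite
limit $\bar t$ satisfying $1+\bar t\bar\gamma>0$. Suppose that the new weight of
the edge between $f$ and $h$, if $h$ is present, is positive for large $T$, and
that the new axis weights have positive limits. Then the result is a pseudo-state
with the same trees and the same numbers $\lambda_h$.
\end{lemma}

\begin{proof}
For large $T$ we have $1+t\gamma>0$ and all weights are positive, so the new
states are valid. Properties (P1) and (P2) follow from~\eqref{eq:update}. The new
block $\bar B_J-\bar\tau\bar\psi_J\bar\psi_J\tr$ has determinant
$\det\bar B_J/(1+\bar t\bar\gamma)$. This remains non-zero if $\bar t$ is moved
continuously to $0$. So the block has the same signature as $\bar B_J$, and (P3)
holds. \qed
\end{proof}

\subsection{Merging a Face}

Call a free face $f$ \emph{mergeable} if, for some $i$, it touches $F_i$ and
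$(\bar u_f)_j(\bar u_f)_k\ge0$. The next move, a \emph{merge}, contracts an edge
of $G^*$.

\begin{lemma}\label{le:merge}
Let $f$ be mergeable, with $\bar B_{ff}<0$. Then one move leads to a pseudo-state
in which $f$ has joined a class, through an edge that had positive limit weight
and is now flat.
\end{lemma}

\begin{proof}
Let $i$ be as in the definition, and choose $h\in F_i$ with $\bar N_{fh}>0$. Use
$w=\delta_f-\beta\delta_h$ and $t=-T$, where $\beta>0$ is chosen below. The
weight of the edge between $f$ and $h$ grows by $\beta T$. Since $\bar\gamma<0$,
we have $1+t\gamma>0$ for large $T$, and $\bar\tau=1/\bar\gamma<0$. Also,
$\bar\nu=\bar u_f+\beta\lambda_he_i$. The new limits of the axis weights are
\[
\bar N_{ab}+|\bar\tau|\,\bar\nu_a\bar\nu_b\qquad(1\le a<b\le3).
\]
If $(\bar u_f)_j,(\bar u_f)_k\ge0$, take $\beta$ so large that $\bar\nu_i\ge0$.
Then the three limits are positive. Otherwise $(\bar u_f)_j,(\bar u_f)_k\le0$,
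and $(\bar u_f)_i\le0$ by Lemma~\ref{le:geometry}(c). The three limits are then
positive for $\beta=0$, hence also for a small $\beta>0$. In both cases the new
states are valid for large $T$.

Attach $f$ to the tree of $F_i$ by the dual edge $fh$. Property (P1) follows
from~\eqref{eq:update}. Since $\bar\tau\bar\psi_f=1$, the new limit normal of $f$
is $\bar u_f-\bar\nu=-\beta\lambda_he_i$, and row $f$ of
$\bar B-\bar\tau\bar\psi\bar\psi\tr$ is zero. For the faces that were already in
classes, the limit normals and the rows of $\bar B$ do not change. This gives
(P2). Finally, we added a positive semidefinite matrix to $\bar B$, which
preserves (P3). \qed
\end{proof}

\subsection{Making a Face Mergeable}

There may be no mergeable face. In that case we increase one axis weight, until
either an edge of $G$ is contracted or a mergeable face appears.

\begin{lemma}\label{le:tilt}
Suppose that $\bar B_{ff}<0$ for every free face $f$, and that no face is
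mergeable. Then one move, on an edge of positive limit weight between a free face
and a class, leads to a pseudo-state with the same trees, in which still
$\bar B_{ff}<0$ for every free face $f$, and in which either
\begin{enumerate}
\item[(i)] that edge has limit weight zero (the move is a \emph{contraction}), or
\item[(ii)] some face is mergeable (the move is a \emph{tilt}).
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:geometry}(b), there are free faces $g$ touching $F_1$ and $g'$
touching $F_2$, possibly equal, with $(\bar u_g)_3>0$ and $(\bar u_{g'})_3>0$. By
Lemma~\ref{le:geometry}(a) applied to $(\bar u_g)_3$, some free face $f$ touching
$F_3$ has $\bar B_{gf}>0$. Choose $h\in F_3$ with $\bar N_{fh}>0$, and let
\[
w=\delta_f+\alpha\delta_h,\qquad \alpha=(\bar u_f)_3/\lambda_h .
\]
Then $\bar\nu=((\bar u_f)_1,(\bar u_f)_2,0)$. As $f$ is not mergeable,
$\bar\nu_1\bar\nu_2<0$.

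Let $\bar t$ range over $[0,-1/\bar\gamma)$, so that $\bar\tau$ ranges over
$[0,\infty)$. By~\eqref{eq:update}, $\bar N_{12}$ increases, $\bar N_{13}$ and
$\bar N_{23}$ are constant, and no diagonal entry of $\bar B$ increases. The
limit weight of the edge between $f$ and $h$ becomes $\bar N_{fh}+\alpha\bar t$.

\smallskip\noindent
\textbf{Case 1:} this limit weight is zero for some $\bar t$ in the range. Then
$\alpha<0$. Take $t(T)=(1-1/T)N_{fh}(T)/|\alpha|$, which tends to that value of
$\bar t$. The new weight is $N_{fh}(T)/T>0$. So Lemma~\ref{le:bounded} applies,
and (i) holds.

\smallskip\noindent
\textbf{Case 2:} this limit weight is positive on the whole range. By
Lemma~\ref{le:bounded} with constant $t(T)$, we get a pseudo-state for every
$\bar\tau\ge0$. Suppose that none of them has a mergeable face.

In all of them, $g$ touches $F_1$ and $g'$ touches $F_2$, because the edges from
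free faces to these two classes keep their weights. Since $\bar\nu_3=0$, the
third coordinates of $\bar u_g$ and $\bar u_{g'}$ are constant. Divide the two
vectors by these coordinates, obtaining $(x,y,1)$ and $(x',y',1)$. Both are
affine functions of $\bar\tau$ and move parallel to $\bar\nu$. Hence, with
$\rho=-\bar\nu_1/\bar\nu_2>0$, the numbers
\[
\kappa=x+\rho y\qquad\text{and}\qquad\kappa'=x'+\rho y'
\]
do not depend on $\bar\tau$. Lemma~\ref{le:geometry}(d) gives
$x'+\rho y\ge\min(\kappa,\kappa')$. Since $g$ and $g'$ are not mergeable, $y<0$
and $x'<0$. Therefore
\[
\min(\kappa,\kappa')\ \le\ \rho y\ <\ 0\qquad\text{for all }\bar\tau\ge0 .
\]
But $y$ is an affine function of $\bar\tau$ with slope
$-\bar\psi_g\bar\nu_2/(\bar u_g)_3$. This slope is non-zero, because
$\bar\psi_g$ is the entry $\bar B_{gf}>0$ of the initial pseudo-state. We have a
contradiction, so (ii) holds for some $\bar\tau$. \qed
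\end{proof}

\subsection{Proof of Theorem~\ref{th:pseudo}}

As long as $\bar B_{ff}<0$ for every free face $f$, apply Lemma~\ref{le:merge} if
some face is mergeable, and Lemma~\ref{le:tilt} otherwise.

Every move uses a non-flat, non-axis edge of positive limit weight, and changes
the weight of no other non-axis edge. An edge used in a merge or in a contraction
is therefore never used again. So there are at most $m-3$ merges and contractions
in total. Every tilt is immediately followed by a merge. There are at most $r-4$
merges, because $J$ starts with $r-3$ faces and never becomes empty. Thus, after
at most $m+r-7$ moves, some free face $f$ has $\bar B_{ff}\ge0$.

If $\bar B_{ff}>0$, we are done. If $\bar B_{ff}=0$, then some free face $g$ has
$\bar B_{fg}\ne0$, as $\bar B_J$ is non-singular. Make one more move, with
$w=\delta_g$ and a constant $t<0$ so close to $0$ that Lemma~\ref{le:bounded}
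applies. By~\eqref{eq:update}, the new value of $\bar B_{ff}$ is
$-\bar\tau\bar B_{fg}^2>0$. \qed

\section{From the Pseudo-Morph to a Convex Morph}\label{se:morph}

Lemma~\ref{le:edgemove} asks for validity only at the two ends of a move. All the
degeneracies of a pseudo-morph can therefore be removed at once, by fixing $T$.

\begin{lemma}\label{le:tocanonical}
For every realization $P$ in standard position there are $L$, $C$, and $f$ with
the following property. For all sufficiently small $\varepsilon>0$, a convex
morph with at most $m+r-5$ steps joins $P$ to the realization of the canonical
state $(-L+\varepsilon\delta_f\delta_f\tr,C)$.
\end{lemma}

\begin{proof}
Represent $P$ by a valid state (Lemma~\ref{le:state}) and apply
Theorem~\ref{th:pseudo}. Fix $T$ so large that all the states of the pseudo-morph
are defined and valid, consecutive ones differ by edge moves, and the last one,
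$(A_1,C_1)$, has $B_{ff}>0$. By Lemma~\ref{le:edgemove}, their realizations form
a convex morph with at most $m+r-6$ steps.

Let $\psi=A_1^{-1}\delta_f$ and $A_*=A_1-\delta_f\delta_f\tr/B_{ff}$. Since
$\psi\tr A_1\psi=B_{ff}>0$, property (V1) implies that $A_1$ is negative definite
on the hyperplane
\[
\{z\in\R^I:\ z\tr A_1\psi=0\}=\{z\in\R^I:\ z_f=0\}.
\]
The quadratic form of $A_*$ agrees with that of $A_1$ on this hyperplane.
Moreover, $A_*\psi=0$ and $\psi_f>0$. So $A_*$ is negative semidefinite, and its
kernel is spanned by $\psi$. Its off-diagonal entries are non-negative, and it is
irreducible because $G^*[I]$ is connected. By the Perron--Frobenius theorem, all
entries of $\psi$ are positive.

Let $D$ be the diagonal matrix with diagonal $\psi/\psi_f$. The rows of $DA_*D$
sum to zero, so $DA_*D=-L$ for a Laplacian $L$ of $G^*[I]$ with positive weights.
Put $C=DC_1$. Rescaling by $D$ turns
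$(A_*+\varepsilon\delta_f\delta_f\tr,C_1)$ into
$(-L+\varepsilon\delta_f\delta_f\tr,C)$. For small $\varepsilon$ the latter state
is valid, by Theorem~\ref{th:canonical}. By Lemma~\ref{le:state}, the former is
then valid too and has the same realization. It differs from $(A_1,C_1)$ by an
edge move with vector $\delta_f$, which supplies the last step. \qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:upper}.}
Suppose first that $G$ has a vertex of degree $3$. Let $\phi_s$ and $\phi_t$ be
orientation-preserving affine maps that bring $P_s$ and $P_t$ into standard
position. Apply Lemma~\ref{le:tocanonical} to both images and join the results by
Theorem~\ref{th:canonical}, using one small $\varepsilon$ for all three morphs.
This connects $\phi_s(P_s)$ to $\phi_t(P_t)$ in at most $2(m+r-5)+m-1$ steps. The
image of this morph under $\phi_s^{-1}$ leads from $P_s$ to
$\phi_s^{-1}\phi_t(P_t)$.

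It remains to perform an orientation-preserving affine map. By the polar
decomposition, its linear part is a product of a positive definite matrix and two
rotations by angles of at most $\pi/2$. None of these three factors $M$ has a
real eigenvalue $\le0$. So $(1-s)\mathrm{Id}+sM$ is non-singular for
$s\in[0,1]$, and applying $M$ is a linear step. The translation is included in
the last of them. The total number of steps is at most
\[
3m+2r-8\ \le\ 13n-34 .
\]

Now suppose that $G$ has no vertex of degree $3$. By Euler's formula it has a
triangular face $abc$. In both $P_s$ and $P_t$, add a vertex $o$ just outside the
centroid of this face. This gives two realizations of the graph $G^+$ obtained by
joining $o$ to $a$, $b$, and $c$. We morph between them in at most
$13(n+1)-34<13n$ steps.

Every realization of $G^+$ lies in the cone spanned by its three edges at $o$.
Its part on the same side of the plane $abc$ as $o$, including the plane, is thus
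exactly the tetrahedron $oabc$, which contains no other vertex. Cutting off this
tetrahedron leaves a realization of $G$. Hence, by forgetting $o$, we obtain a
convex morph from $P_s$ to $P_t$. \qed

\section{Polyhedra that Require $\Omega(n)$ Steps}\label{se:lower}

We prove Theorem~\ref{th:lower} with two towers of triangles that twist by
different amounts.

\subsubsection{The polyhedra.}
Let $n=3(d+1)$ and $\theta\in\{\pi/6,\pi/2\}$. For $0\le a\le d$ and
$b\in\mathbb Z_3$, place a vertex $v_{a,b}$ at distance $3^a$ from the vertical
axis, at angle $a\theta+2\pi b/3$, and at height $z_a$, where
$z_0<z_1<\dots<z_d$. Let $\Delta_a$ be the triangle at height $z_a$.

Since $0<\theta<2\pi/3$, the convex hull of $\Delta_a$ and $\Delta_{a+1}$ is an
antiprism. Its lateral faces are $v_{a,b}v_{a,b+1}v_{a+1,b}$ and
$v_{a,b+1}v_{a+1,b+1}v_{a+1,b}$ for $b\in\mathbb Z_3$. The vertical projection of
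$\Delta_a$ lies in the interior of that of $\Delta_{a+1}$. So $\Delta_0$ and all
the lateral faces form the graph of a piecewise linear function, which is
strictly convex across the lateral edges and the edges of $\Delta_0$. For
$a=1,\dots,d-1$ in turn, we choose $z_{a+1}$ so large that it is also strictly
convex across the edges of $\Delta_a$. Closing the surface with $\Delta_d$ gives
a simplicial convex polyhedron $P_\theta$. Its graph and its orientation do not
depend on $\theta$.

\subsubsection{The twist.}
In any realization $P$ of this graph, let $c$ and $c'$ be the centroids of the
faces $\Delta_0$ and $\Delta_d$. The line $cc'$ meets the boundary of $P$ only at
$c$ and $c'$, so it avoids all edges. Let $\Phi(P)$ be the total signed angle
swept around this line, directed from $c$ to $c'$, by the path
$v_{0,0},v_{1,0},\dots,v_{d,0}$. The function $\Phi$ is continuous, and
$\Phi(P_\theta)=d\theta$.

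The value $\Phi(P)$ is a multiple of $\pi$ exactly when $c$, $c'$, $v_{0,0}$, and
$v_{d,0}$ are coplanar. During a linear step these four points have constant
velocities, so their coplanarity is the vanishing of a polynomial of degree at
most $3$ in time. If this polynomial is identically zero, then $\Phi$ is
constant. Otherwise $\Phi$ attains at most three multiples of $\pi$. In both
cases the step changes $\Phi$ by less than $4\pi$.

A morph from $P_{\pi/6}$ to $P_{\pi/2}$ changes $\Phi$ by $d\pi/3$. It therefore
has more than $d/12=(n-3)/36$ steps. \qed

\section{Conclusions and Open Problems}\label{se:con}

We have shown that the deformation in Steinitz's isotopy theorem can always be
chosen piecewise linear, and that the worst-case number of pieces is $\Theta(n)$.

Like the contraction-based morphs of planar drawings, ours passes through nearly
degenerate shapes. We prove no bound on the number of bits of its coordinates.
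Can a convex morph with $O(n)$ steps be computed in polynomial time for rational
inputs? Can its edge lengths and exterior dihedral angles be kept polynomially
related to those of the inputs?

The lower bound uses a long chain of nested cycles. It would be interesting to
know which graphs admit convex morphs with $o(n)$ steps, and how hard it is to
find a shortest morph between two given polyhedra.

\end{document}
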